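\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\title{Obligatory cycles in digraphs of uncountable dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Erdős and Hajnal, the cycles that occur in every uncountably chromatic graph are the even ones. Soukup and Joó showed that no directed cycle is forced by uncountable dichromatic number. We consider all orientations of cycles and prove that an oriented cycle occurs in every digraph of size at most $2^\kappa$ and dichromatic number greater than $\kappa$ if and only if it has as many forward as backward arcs. In contrast to graphs and triple systems, the size of the host matters: for $h\geq3$, two internally disjoint directed paths of length $h$ with common ends can be avoided, but only on more than $\beth_{\lfloor h/2\rfloor}(\kappa)$ vertices. Outside an explicit, exponentially small family of cycles the characterization holds for digraphs of every size. All results are proved in ZFC.
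\end{abstract}

\section{Introduction}
\subsection{Background}

Erdős and Hajnal \cite{EH66} proved that a finite graph is contained in every uncountably chromatic graph if and only if it is bipartite. The corresponding problem for triple systems was recently solved by Li \cite{Li}, after work of Komjáth \cite{Kom} and Reiher \cite{Rei}. In both cases small hosts suffice. A finite graph that can be avoided at all is avoided by an uncountably chromatic graph of size $\aleph_1$, and for triple systems $2^{2^{\aleph_0}}$ vertices are enough \cite{Li}.

The dichromatic number $\chi(D)$ of a digraph $D$, due to Neumann-Lara \cite{NL}, is the least number of acyclic vertex sets that cover $D$. Soukup \cite{Sou} asked which digraphs are \emph{obligatory}, that is, contained in every $D$ with $\chi(D)>\aleph_0$. He showed that the countable oriented trees and the two one-way orientations of the half graph are obligatory, that obligatory digraphs are bipartite, and that consistently no directed cycle is obligatory. Joó obtained the last statement in ZFC (see also \cite{Joo2}).

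\begin{thm}[Joó \cite{Joo}]
Let $\kappa$ be an infinite cardinal and $n<\omega$. Then some digraph $D$ of size $2^\kappa$ with $\chi(D)>\kappa$ has no directed cycle shorter than $n$.
\end{thm}

Among the orientations of an even cycle, these results decide the alternating one and the directed one. We decide all of them for digraphs of size at most $2^\kappa$: the unavoidable cycles are exactly the balanced ones. We then show that larger digraphs can avoid more. The sizes needed to avoid a single cycle are cofinal in $\beth_\omega$, so no analogue of the bounds $\aleph_1$ and $2^{2^{\aleph_0}}$ holds below $\beth_\omega$. Finally, we prove that almost all balanced cycles are obligatory regardless of size. For hosts of unrestricted size a thin family of cycles remains undecided; see Section~\ref{open}.

The use of chains of elementary submodels in this context comes from \cite{Sou}. Lemma~\ref{unbal} builds on the Specker graphs of \cite{EH66} (see \cite{LH}), and Lemma~\ref{glue} adapts the usual argument for one-point amalgamations of obligatory systems (see \cite{Kom}).

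\subsection{Notation}

Throughout, $\kappa$ is an infinite cardinal, $\beth_0(\kappa)=\kappa$, $\beth_{n+1}(\kappa)=2^{\beth_n(\kappa)}$ and $\beth_\omega(\kappa)=\sup_n\beth_n(\kappa)$. Digraphs have no loops, $uv$ is the arc from $u$ to $v$, and the size of a digraph is the number of its vertices. Subdigraphs need not be induced. Paths, cycles and trees are arbitrarily oriented unless they are called directed.

A cycle is \emph{balanced} if a walk around it uses equally many arcs forwards and backwards. Its vertices then have \emph{grades} which increase by one along every arc and take exactly the values $0,\dots,h$. We call $h$ the \emph{height}, and the vertices of grade $0$ and $h$ the \emph{bottom} and \emph{top} vertices. The grade of an arc is the grade of its tail. The cycle $C(h,h)$ consists of two directed paths of length $h$ with the same first and the same last vertex.

A path, traversed in a given direction, is \emph{tame} if there are at least two forward arcs between any two backward arcs. A balanced cycle of height $h\geq3$ is \emph{exceptional} if
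\begin{itemize}
\item it has just one bottom vertex and just one top vertex,
\item both paths from the bottom to the top are tame, and
\item $h$ is odd, or $h-1$ and the grades of the backward arcs of these paths have a common divisor greater than one.
\end{itemize}
For example, $C(h,h)$ is exceptional for $h\geq 3$. Because of tameness, only an exponentially small proportion of the balanced cycles of a given length are exceptional.

We quote two classical theorems. The first is the Erdős--Rado theorem $\beth_{m-1}(\kappa)^+\to(\kappa^+)^m_\kappa$ \cite{ER}. The second concerns the \emph{shift graph} on $[\lambda]^{i+1}$, in which $\{\alpha_0,\dots,\alpha_i\}$ is adjacent to $\{\alpha_1,\dots,\alpha_{i+1}\}$ whenever $\alpha_0<\dots<\alpha_{i+1}$. If $\lambda\leq\beth_i(\kappa)$, then its chromatic number is at most $\kappa$ \cite{EH68}.

\section{Main results}

\begin{thm}\label{small}
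An oriented cycle is contained in every digraph $D$ of size at most $2^\kappa$ with $\chi(D)>\kappa$ if and only if it is balanced.
\end{thm}

\begin{thm}\label{sizes}
Let $h\geq3$.
\begin{enumerate}
\item[(a)] Every digraph $D$ of size at most $\beth_{\lfloor h/2\rfloor}(\kappa)$ with $\chi(D)>\kappa$ contains all balanced cycles of height $h$.
\item[(b)] There is a digraph $D$ of size less than $\beth_\omega(\kappa)$ with $\chi(D)>\kappa$ which does not contain $C(h,h)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{any}
Every digraph of uncountable dichromatic number contains every balanced cycle that is not exceptional.
\end{thm}

\subsection{Avoiding unbalanced cycles}

\begin{lem}\label{unbal}
For every $n\geq2$ there is a digraph $D$ of size $\kappa^+$ with $\chi(D)>\kappa$ in which all cycles of length at most $n$ are balanced.
\end{lem}

\begin{proof}
Let $m=2n(n+1)+1$. For increasing sequences $a,b$ of length $m$, write $a\lhd b$ if all meaningful inequalities $a_{i+n}<b_i$ and $b_i<a_{i+n+1}$ hold. A vertex of $D$ is an increasing sequence $x$ of $(n+1)m$ ordinals below $\kappa^+$, which we cut into consecutive blocks $x^0,\dots,x^n$ of length $m$. Let $xy$ be an arc if $x^j\lhd y^j$ for all but at most one $j$.

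Consider a cycle of length at most $n$ with $p$ forward and $q<p$ backward arcs. There is a $j$ such that all its arcs $xy$ satisfy $x^j\lhd y^j$. Follow the $j$th blocks around the cycle. A forward step from $a$ to $b$ gives $a_i<b_{i-n}$, and a backward step gives $a_i<b_{i+n+1}$. If we start at $i=n(n+1)$, then the index stays in range and we arrive at $a_i<a_{i-pn+q(n+1)}$. This is impossible, because $pn\geq qn+n\geq q(n+1)$.

Let $c$ colour the vertices with $\kappa$ colours. Extend $c$ to shorter increasing sequences by backward recursion, letting $c(s)$ be a value taken by $c(s^\frown\alpha)$ for unboundedly many $\alpha<\kappa^+$. Every order pattern of finitely many disjoint vertices is now realized in colour $c(\varnothing)$: choose the ordinals in increasing order, keeping all initial segments in this colour.

We apply this to the following pattern of vertices $x(0),\dots,x(n)$, indexed modulo $n+1$. All $j$th blocks precede all $(j+1)$st blocks. Among the $j$th blocks, the $i$th entry of $x(j+1+l)^j$, for $0\leq l\leq n$, is placed like the rational number $i+l\bigl(n+\frac1{n+1}\bigr)$. Then $x(e)^j\lhd x(e+1)^j$ whenever $e\neq j$, so we get a monochromatic directed cycle.
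\end{proof}

\subsection{Finding balanced cycles}\label{finding}

Fix a balanced cycle $C$ of height $h$ with $N$ vertices, and a digraph $D$ with $\chi(D)>\kappa$. Passing to a subdigraph, we may assume that $D$ has size $\lambda$ and that all its subdigraphs of smaller size have dichromatic number at most $\kappa$. Write $D$ as the union of a continuous increasing chain $\langle M_\alpha:\alpha<\lambda\rangle$ of elementary substructures of size less than $\lambda$, and put $V=V(D)\setminus M_0$. The \emph{rank} $r(v)$ of $v\in V$ is the $\alpha$ with $v\in M_{\alpha+1}\setminus M_\alpha$.

A \emph{folding} of a cycle onto an oriented tree $T$ is a homomorphism under which each arc of $T$ has exactly two preimages. A tree $T\subseteq D[V]$ is \emph{good} if, for every non-leaf $v$, each component of $T-v$ contains a vertex of rank less than $r(v)$.

\begin{lem}\label{lift}
If $C$ folds onto a good tree, then $D$ contains $C$.
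\end{lem}

\begin{proof}
It suffices to embed $C$ into a $\lambda^+$-saturated elementary extension $D^*$ of $D$. We first note that if a finite tuple $\bar a$ from $D^*$ is disjoint from $M_\alpha$, then its type over $M_\alpha$ has realizations avoiding any given finite set. Otherwise some formula in this type has only boundedly many pairwise disjoint solutions. A largest such family can be found inside $M_\alpha$, and $\bar a$ extends it, a contradiction.

Let $\varphi:C\to T$ be the folding, and let $C_\alpha$ be the subdigraph of $C$ spanned by the vertices $u$ with $r(\varphi(u))\geq\alpha$. Suppose that $\varphi(u)=\varphi(u')=v$ with $u\neq u'$. Then $v$ is not a leaf, and the image of each of the two $u$--$u'$ paths in $C$ covers a whole component of $T-v$. Hence
\[
u\text{ and }u'\text{ lie in different components of }C_{r(v)}.\tag{$*$}
\]

Let $\alpha_1<\dots<\alpha_n$ be the ranks occurring in $T$. Starting from $\varphi_{n+1}=\varphi$, we define homomorphisms $\varphi_l:C\to D^*$ for $l=n,\dots,1$ such that $\varphi_l$ agrees with $\varphi$ outside $C_{\alpha_l}$ and maps $C_{\alpha_l}$ injectively into the complement of $M_{\alpha_l}$.

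Let $K$ be a component of $C_{\alpha_l}$. By $(*)$, the map $\varphi_{l+1}$ sends the vertices $u\in K$ with $r(\varphi(u))=\alpha_l$ injectively into $M_{\alpha_l+1}\setminus M_{\alpha_l}$. It sends the other vertices of $K$ injectively outside $M_{\alpha_l+1}$. Replace the tuples $\varphi_{l+1}\upharpoonright K$ by pairwise disjoint tuples having the same respective types over $M_{\alpha_l}$. The resulting map $\varphi_l$ is a homomorphism, since all neighbours of $K$ outside $K$ are mapped into $M_{\alpha_l}$. At the end, $\varphi_1$ is an embedding.
\end{proof}

A \emph{system} consists of a set $X\subseteq V$, a set $A$ of rank-increasing arcs of $D[X]$ and a set $B$ of rank-decreasing arcs of $D[X]$. We call $u$ an \emph{in-child} of $v$ if $uv\in A$, and an \emph{out-child} of $v$ if $vu\in B$. Thus children have smaller rank than their parent. A subset of $X$ is \emph{small} if it is the union of $\kappa$ sets, each of which spans no arc of $A$ or no arc of $B$. Otherwise it is \emph{large}, and the system is large if $X$ is.

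The system formed by $V$ and all rank-changing arcs is large. Indeed, a directed cycle that is not contained in a single rank has arcs of both kinds, while $M_0$ and each single rank have dichromatic number at most $\kappa$. A union of $\kappa$ small sets is small. If the set $A$ of a large system is split into finitely many parts, then one of the parts gives a large system, as one sees by taking a common refinement of partitions.

An \emph{$i$-window} for $A$ is a sequence of functions $r=r_0>r_1>\dots>r_i$ from $X$ to $\lambda$ such that
\[
r_{l+1}(v)=r_l(u)\qquad\text{whenever $l<i$ and $u$ is an in-child of $v$.}
\]
It gives a homomorphism from the graph $(X,A)$ to the shift graph on $[\lambda]^{i+1}$. Windows for $B$ are defined in the same way with out-children. The bound for shift graphs yields the following.

\begin{obs}\label{window}
If a large system has an $i$-window for $A$ or for $B$, then $\lambda>\beth_i(\kappa)$.
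\end{obs}

Fix a large system $(X,A,B)$ with an $i$-window $r_0,\dots,r_i$ for $A$ and a $j$-window $r'_0,\dots,r'_j$ for $B$, where $0\leq i,j\leq h$ and $i+j$ is as large as possible.

\begin{lem}\label{branch}
Let $Y\subseteq X$. Every $v\in Y$ outside a small set has infinitely many in-children in $Y$, and if $i<h$, then $r_i$ takes infinitely many values on them. The same holds for out-children, $j$ and $r'_j$.
\end{lem}

\begin{proof}
The vertices with finitely many in-children in $Y$ can be coloured greedily, by increasing rank, with countably many colours and no monochromatic arc of $A$.

Let $i<h$ and suppose that $r_i$ takes only finitely many values on the in-children in $Y$ of each vertex of a large set $Z\subseteq Y$. We may assume that the number of these values is constant on $Z$. Split the arcs $uv\in A$ inside $Z$ according to the position of $r_i(u)$ in the increasing list of the values belonging to $v$. One part gives a large system on $Z$. In it, put $r_{i+1}(v)=r_i(u)$ for an in-child $u$ of $v$, and discard the small set of vertices that have no in-child. This is an $(i+1)$-window, contrary to the maximality of $i+j$.
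\end{proof}

A \emph{double tree of shape $(b,a)$} consists of two trees which share only their root. In the \emph{in-tree}, of depth $b$, every non-leaf has $N$ in-children as its successors. In the \emph{out-tree}, of depth $a$, every non-leaf has $N$ out-children as its successors.

\begin{lem}\label{dich}
Let $Y\subseteq X$ be large and $2\leq k\leq h$. Then one of the following holds for some $a,b\geq1$.
\begin{enumerate}
\item[$(\mathrm S_k)$] $a+b=k$, and $Y$ contains a double tree of shape $(b,a)$ in which some in-leaf and some out-leaf have smaller rank than all non-leaves.
\item[$(\mathrm T_k)$] $a+b=k-1$, $b\leq i$, $a\leq j$, and $Y$ contains a double tree of shape $(b+1,a+1)$ in which all vertices of depth $b$ in the in-tree and of depth $a$ in the out-tree have the same rank $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_0=Y$, and obtain $Y_{l+1}$ from $Y_l$ by removing the small sets of Lemma~\ref{branch}. Pick $t\in Y_k$. We build a double tree of shape $(k,k)$ with root $t$, taking the vertices of depth $l$ from $Y_{k-l}$.

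In the in-tree, a vertex of depth $l\leq i$ has rank $r_l(t)$, and a vertex of depth $l>i$ has rank $r_i(u)$, where $u$ is its ancestor of depth $l-i$. So we can choose the in-tree in such a way that its ranks at depths greater than $i$ avoid $r'_0(t),\dots,r'_j(t)$. Then we choose the out-tree so that its ranks at depths greater than $j$ avoid all ranks of the in-tree. Consequently, depth $b$ of the in-tree and depth $a$ of the out-tree can share a rank only if $b\leq i$ and $a\leq j$, and in that case the rank is constant on both.

Let $\mu_l$ and $\nu_l$ be the least ranks at depth $l$ in the in-tree and in the out-tree. Both sequences decrease strictly from $r(t)$. Take the least $b\geq1$ with $\mu_b<\nu_{k-b-1}$; note that $b=k-1$ has this property. If $\nu_{k-b}<\mu_{b-1}$, then truncating the tree to shape $(b,k-b)$ gives $(\mathrm S_k)$. Otherwise $b>1$, and $\mu_{b-1}=\nu_{k-b}$ by the minimality of $b$. This gives $(\mathrm T_k)$.
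\end{proof}

Let $C'$ be a balanced cycle of height $k$ with at most $N$ vertices, and let $0<b<k$. Identify all vertices of grade $b$. Identify two vertices of the same grade $l<b$ if they are joined by a subpath with no grade above $l$, and two vertices of the same grade $l>b$ if they are joined by a subpath with no grade below $l$. Each maximal subpath of these kinds is joined to the rest of the cycle by exactly two arcs, and these get identified. We thus obtain a folding of $C'$ onto a subtree of any given double tree of shape $(b,k-b)$. We call it the \emph{standard folding}.

We may send a prescribed bottom vertex to a prescribed in-leaf, and a prescribed top vertex to a prescribed out-leaf. To check goodness at a vertex, it is enough to look at the component containing the root, because every other component contains a child of that vertex. In particular we have the following.

\begin{obs}\label{S}
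If $(\mathrm S_k)$ holds, then every standard folding of $C'$ that uses an in-leaf and an out-leaf of least rank has a good image.
\end{obs}

\begin{proof}[Proof of Theorems \ref{small} and \ref{sizes}(a)]
If $h=1$, then identifying all top vertices folds $C$ onto a vertex together with some of its in-children, which is a good tree. If $h\geq2$, then $D$ contains $C$ by Lemma~\ref{lift} and Observation~\ref{S}, unless $(\mathrm T_h)$ holds. In that case $h\geq3$ and $\max(i,j)\geq\lceil (h-1)/2\rceil=\lfloor h/2\rfloor$, so
\[
\lambda>\beth_{\lfloor h/2\rfloor}(\kappa)\geq2^\kappa
\]
by Observation~\ref{window}. The ``only if'' part of Theorem~\ref{small} follows from Lemma~\ref{unbal}.
\end{proof}

\subsection{Avoiding $C(h,h)$}

We now prove Theorem~\ref{sizes}(b); the notation of this subsection is independent of the previous one. Put $K=2h+1$, $L=10hK$ and $m=7L$. For $e\in\{0,1,2\}$ define an increasing partial injection $g_e$ of the set of \emph{positions} $\{0,\dots,m-1\}$ into itself by
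\[
g_e(i)=\begin{cases}
i+p_e&\text{if }0\leq i<J_e,\\
i+s_e&\text{if }J_e\leq i<G_e-s_e,\\
i-p_e&\text{if }G_e+p_e\leq i<m,
\end{cases}
\qquad\qquad
\begin{array}{c|cccc}
e&p_e&s_e&J_e&G_e\\\hline
0&h-2&K&L&5L\\
1&1&2&2L&4L\\
2&1&2&3L&6L
\end{array}
\]
For increasing sequences $x,y$ of length $m$, write $x\prec_e y$ if $x_i=y_{g_e(i)}$ for every $i\in\operatorname{dom}g_e$. So $y$ arises from $x$ by adding $p_e$ entries at each end, inserting some entries at $J_e$ and deleting some around $G_e$.

The vertices of $D$ are the increasing sequences of length $m$ from $\beth_{m-1}(\kappa)^+$. Let $xy$ be an arc \emph{of type} $e\in\{1,2\}$ if $x\prec_e y$, and an arc \emph{of type} $0$ if $y\prec_0x$. Along an arc of type $e$ the entries move according to $f_e$, where $f_0=g_0^{-1}$, $f_1=g_1$ and $f_2=g_2$. Theorem~\ref{sizes}(b) follows from the next three lemmas.

\begin{lem}
$\chi(D)>\kappa$.
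\end{lem}

\begin{proof}
By the Erdős--Rado theorem, it is enough to find a closed directed walk in the digraph defined in the same way over $\mathbb Q$.

If $x\prec_e y$, then the definition of $g_e$ gives
\[
y_0<x_0,\qquad y_i\leq x_{i-1}\ \ (0<i<G_e),\qquad y_i\geq x_{i+1}\ \ (G_e\leq i<m-1),\qquad y_{m-1}>x_{m-1}.
\]
Over $\mathbb Q$, each $x$ starts a $\prec_e$-chain with $m$ steps. If $y$ is the last member of the chain, then by these inequalities all entries of $x$ lie strictly between $y_{G_e-1}$ and $y_{G_e}$. We say that $x$ \emph{lies in gap $G_e$} of $y$. Any two such pairs are conjugate under an order automorphism of $\mathbb Q$. Hence there is a $\prec_e$-chain from $x$ to $y$ whenever $x$ lies in gap $G_e$ of $y$.

Take $x$ entirely below $z$. Choose $y$ with $x$ in gap $4L$ and $z$ in gap $5L$, and choose $y'$ with $x$ in gap $5L$ and $z$ in gap $6L$. There are directed walks from $x$ to $y$, from $y$ to $z$, from $z$ to $y'$ and from $y'$ to $x$, of types $1,0,2,0$ respectively.
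\end{proof}

In $h$ steps an entry moves by at most $hK=L/10$ positions.

\begin{lem}
Two directed paths of length $h$ from $x$ to $y$ have the same sequence of types.
\end{lem}

\begin{proof}
Suppose that the sequences first differ at the $t$th arc. We may assume that on the first path this arc has type $e\in\{1,2\}$. Put $J=J_e$. Within distance $L/2$ of $J$, the map $f_0$ subtracts $K$, and $f_{3-e}$ adds a constant which is $1$ or $2$. There $f_e$ adds $1$ below $J$ and $2$ from $J$ on, so its range misses only $J+1$.

Trace the positions $J-1$ and $J$ backwards through the $t-1$ common types. They are at most $J$ before the first step of type $0$, and at least $J-1+K-2(h-2)>J+1$ after it. So they never equal $J+1$, and the tracing reaches $x$. Thus the same two entries of $x$ occupy the positions $J-1$ and $J$ on both paths just before the $t$th arc.

On the first path the $t$th arc moves these entries to distance $2$, and their distance never decreases afterwards. On the second path they are still adjacent after the $t$th arc. From then on both positions are at least $J$ as long as no step of type $0$ has been made since they were $J-1$ and $J$. After such a step both are at most $J+2(h-1)-K<J$. So they remain adjacent. The two entries are therefore both adjacent and non-adjacent in $y$, a contradiction.
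\end{proof}

\begin{lem}
Two directed paths of length $h$ from $x$ to $y$ with the same sequence of types have a common inner vertex.
\end{lem}

\begin{proof}
Give the types $1$ and $2$ weight $1$, and the type $0$ weight $-(h-2)$. Let $H_l$ be the total weight of the first $l$ arcs, and choose $0<t<h$ with $H_t$ minimal. We claim that $H_t\leq H_0$ or $H_t\leq H_h$. Otherwise $H_1=1$ and the last arc has type $0$. If it is the only arc of type $0$, then $H_h=1=H_1$. If it is not, then $H_{h-1}\leq0=H_0$. Both are contradictions. Hence either $H_l\geq H_t$ for all $l\leq t$, or $H_l\geq H_t$ for all $l\geq t$.

We show that each position $i$ of the $t$th vertex can be traced backwards to $x$ or forwards to $y$. Near the left end, the traced position in the $l$th vertex is $i+H_l-H_t$, and the tracing continues as long as this is non-negative. So it succeeds in one direction if $i<L/2$. The right end is symmetric. Away from the ends, a forward tracing can stop only within distance $K$ of $L$, $4L$ or $6L$, and a backward tracing only within distance $K$ of $2L$, $3L$ or $5L$. These cannot both happen for the same $i$.

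Thus the $t$th vertex is determined by $x$, $y$ and the types.
\end{proof}

\subsection{Digraphs of arbitrary size}

To prove Theorem~\ref{any}, we return to the setting of Subsection~\ref{finding} with $\kappa=\aleph_0$ and $C$ not exceptional. We may assume that $h\geq3$ and $i,j\geq1$, since otherwise $C$ has already been found. So all in-children of $v$ have rank $r_1(v)$, and all out-children of $v$ have rank $r'_1(v)$. Reversing all arcs of a cycle does not change whether it is exceptional. By shrinking $X$, and reversing $D$ and $C$ if necessary, we may therefore assume one of the following:
\[
\text{\emph{Case} $<$:\quad $r_1<r'_1$ on $X$};\qquad\qquad\text{\emph{Case} $=$:\quad $r_1=r'_1$ on $X$}.
\]

From now on all trees lie in $X$ and use only arcs of $A\cup B$. Their sizes will be bounded in terms of $C$. A \emph{copy} of a tree is an isomorphic tree in which the ranks compare in the same way. Up to copies there are only finitely many trees of bounded size. Shrinking $X$ finitely many times, we can thus arrange that every such tree in $X$ has a copy in every large subset of $X$. We apply Lemma~\ref{dich} to this final $X$.

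\begin{lem}\label{glue}
Let $v$ and $v'$ be vertices of trees $T$ and $T'$. Then there are copies of $T$ and $T'$ whose only common vertex is the copy of both $v$ and $v'$.
\end{lem}

\begin{proof}
Let $Y$ be the set of $y\in X$ for which some finite set $F(y)\not\ni y$ meets every copy of $T'$ that has $y$ in the role of $v'$. Then $Y$ is a countable union of sets $Z$ with $F(y)\cap Z=\varnothing$ for all $y\in Z$. Indeed, the vertices with $|F(y)|=n$ can be split into $2n+1$ such sets \cite{BE}. No such $Z$ contains a copy of $T'$, so $Y$ is small. Take a copy of $T$ in $X\setminus Y$ and apply the definition of $Y$ to the copy of $v$.
\end{proof}

We refer to this as \emph{gluing}, and keep the names of the vertices. In particular we can attach new children to any vertex. Attaching them to non-leaves preserves goodness.

An \emph{arch} is a directed path whose two ends have the same rank, smaller than the ranks of its inner vertices. A \emph{stem} of length $l$ is a directed path $v_0\dots v_l$ such that the ranks of $v_1,\dots,v_l$ are greater than $r(v_0)$, and are at least $r'_1(v_l)$ in Case $<$ and at least $r(v_l)$ in Case $=$.

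\begin{lem}\label{stem}
Let $1\leq l\leq h$, with $l$ odd in Case $=$. Then a stem of length $l$ can be glued by its last vertex to any vertex of any tree.
\end{lem}

\begin{proof}
In Case $=$, a vertex together with an in-child and an out-child is an arch of length $2$. Glue $(l-1)/2$ of these arches end to end and attach an in-child to the first vertex.

In Case $<$, take a branch of the in-tree and a branch of the out-tree of a double tree of shape $(h,h)$. Let their ranks be $\mu_0>\mu_1>\cdots$ and $\nu_0>\nu_1>\cdots$. Take the least $b\geq1$ with $\mu_b<\nu_{l-b}$; note that $b=l$ has this property. Then $\mu_{b-1}\geq\nu_{l-b+1}$, so the path from depth $b$ of the first branch to depth $l-b$ of the second is a stem. When gluing, we carry along an out-child of its last vertex, which records the value of $r'_1$, and delete it afterwards.
\end{proof}

\begin{obs}\label{stemgood}
Let a stem be glued to the vertex $v$ of a tree $T$. Suppose that $T$ has a vertex of rank at most $r_1(v)$ in Case $<$, or of rank less than $r(v)$ in Case $=$. Then the condition of goodness holds at all inner vertices of the stem, and at $v$ for the component containing $v_0$.
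\end{obs}

Suppose that two bottom vertices $s,s'$ of a cycle have a common neighbour $u$. In a standard folding they are leaves with the same parent. We get another folding by sending $s'$ to the image of $s$, and $u$ to a new out-child of that image. We call this \emph{refolding at $u$}.

\begin{lem}\label{two}
Let $C'$ be a balanced cycle with at most $N$ vertices and height $k$, where $2\leq k\leq h$, and let $x$ be a bottom vertex. Suppose that
\begin{enumerate}
\item[(I)] there is a bottom vertex $s\neq x$ such that both $x$--$s$ paths reach grade $2$, or
\item[(II)] two bottom vertices $s,s'$ have a common neighbour $u$.
\end{enumerate}
Then $C'$ folds onto a good tree. In case (I), and in case (II) if $x\notin\{s,s'\}$, we can also arrange that
\begin{itemize}
\item $x$ becomes a leaf which is an in-child of its neighbour $v$,
\item some vertex other than $x$ has rank at most $r(x)$, and
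\item the tree would remain good if $r(x)$ were replaced by any ordinal less than $r(v)$.
\end{itemize}
\end{lem}

\begin{proof}
If $(\mathrm S_k)$ holds, use Observation~\ref{S} with $s$ at an in-leaf of least rank. So assume $(\mathrm T_k)$.

In case (I), take the standard folding of shape $(b+1,a)$, with $s$ at an in-leaf of least rank. The vertices of grades $1$ and $k$ get rank $\beta$, the bottom vertices get smaller ranks, and all others get larger ranks. By (I), the leaves $x$ and $s$ have different parents. For each non-leaf other than the root we name a vertex of smaller rank on the side of the root. For the parent of $s$ it is $x$, and here we only use $r(x)<r(v)=\beta$. For the other vertices of grade $1$, and in the out-tree, it is $s$. For the rest of the in-tree it is a top vertex.

In case (II), take the standard folding of shape $(b,a+1)$ and refold at $u$. All non-leaves and all bottom vertices have rank at least $\beta$, whereas $u$ and the top vertices have rank less than $\beta$. This gives all the assertions.
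\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
By Lemma~\ref{lift} it suffices to fold $C$ onto a good tree. If $C$ has two bottom vertices, then (I) or (II) holds and Lemma~\ref{two} applies. Its proof does not use the comparison of $r_1$ and $r_1'$, so two top vertices are handled symmetrically. We may thus assume that the bottom and the top vertex are unique. Let $P$ and $Q$ be the two paths from the bottom to the top.

We shall repeatedly fold tame initial segments of $P$ and $Q$ onto a directed path. To do so, we send each backward arc, together with the forward arc preceding it, to the arc leading to a new out-child. These out-children are attached at inner vertices of the path, so they do not spoil goodness.

\medskip\noindent\emph{Suppose first that $P$ or $Q$ is not tame.}
Call a subpath of $P$ or $Q$ a \emph{fall} if it consists of two backward arcs, and a \emph{zigzag} if it consists of a backward, a forward and a backward arc. Let $\gamma$ be the least grade of a vertex on a fall or a zigzag. Then $1\leq\gamma\leq h-2$. Up to their first vertices of grade $\gamma+1$, the paths $P$ and $Q$ are tame, and afterwards they never go below grade $\gamma$.

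On both paths, cut at the vertex preceding the first vertex of grade $\gamma+1$. Delete the initial segments and identify the two cut vertices into a vertex $x$. We obtain a balanced cycle $C'$ of height $k=h-\gamma$ in which $x$ is a bottom vertex. A fall reaching grade $\gamma$ gives (I), and a zigzag reaching grade $\gamma$ gives (II) with $x\notin\{s,s'\}$.

In Case $<$, and in Case $=$ with $\gamma$ even, take the tree of Lemma~\ref{two}. Glue a stem of length $\gamma+1$ to $v$ and delete $x$. As $r(x)=r_1(v)$, Observation~\ref{stemgood} applies, and the first vertex of the stem takes over the role of $x$. So the tree is good, and the initial segments of $P$ and $Q$ up to grade $\gamma+1$ fold onto the stem.

Now consider Case $=$ with $\gamma$ odd. There are three possibilities.
\begin{enumerate}
\item $(\mathrm T_k)$ holds. Take the standard folding of $C'$ of shape $(b,a+1)$ and glue a stem of length $\gamma$ to $x$. All non-leaves have rank at least $\beta=r(x)$, whereas the top vertex and the first vertex of the stem have smaller rank. So the tree is good.

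\item $(\mathrm S_k)$ holds and a zigzag reaches grade $\gamma$. Take $s,s',u$ as in (II). Fold $C'$ as in Observation~\ref{S}, with $s$ at an in-leaf of least rank, and glue a stem of length $\gamma$ to $x$. If $r(s)<r(x)$, then the tree is good. If $r(s)=r(x)$, refold at $u$. Now $u$ is the required vertex of smaller rank for $x$ and for the stem, and the first vertex of the stem is the one for $s$.

\item $(\mathrm S_k)$ holds and no zigzag reaches grade $\gamma$. Then a fall does, so $\gamma+2<h$, and $P$ and $Q$ are tame up to their first vertices of grade $\gamma+2$. Cut at these vertices instead, and identify them into $v$. The new cycle still has height $k$. Fold it as in Observation~\ref{S}. The image of $v$ is not a leaf of the double tree, so both leaves of least rank have smaller rank than $v$. Gluing a stem of length $\gamma+2$ to $v$ gives a good tree.
\end{enumerate}
In each case the deleted initial segments fold onto the stem.

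\medskip\noindent\emph{Suppose now that $P$ and $Q$ are tame.}
Since $C$ is not exceptional, $h$ is even, and $h-1$ and the grades of the backward arcs have greatest common divisor $1$. Call $l\in\{1,\dots,h-1\}$ \emph{free} if there is a directed path of length $l+1$ whose ends have smaller rank than all its inner vertices. Otherwise call $l$ \emph{blocked}. Clearly $1$ is free. If $h-1$ is free, then we fold $P$ and $Q$ onto the witnessing path and are done. So let $h-1$ be blocked.

If $l$ is free, there is an arch of length $l'$, and $l+l'<h$, then $l+l'$ is free. To see this, cut the witnessing path at an inner vertex of least rank and glue the two halves to the two ends of the arch. In Case $=$ this would make all odd numbers below $h$ free, so we are in Case $<$.

If $l'$ is blocked, then $(\mathrm S_{l'+1})$ fails, and $(\mathrm T_{l'+1})$ provides an arch of length $l'$. It follows that the positive difference of two blocked numbers is blocked. Hence so is the greatest common divisor of any blocked numbers. Therefore $h-1-\gamma$ is free for the grade $\gamma$ of some backward arc.

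Let $w_\gamma\dots w_h$ be a witnessing path, and glue a stem of length $\gamma+1$ to $w_{\gamma+1}$. Since $w_\gamma$ is an in-child of $w_{\gamma+1}$, the resulting tree is good by Observation~\ref{stemgood}. Send the chosen backward arc and the forward arc following it to $w_\gamma w_{\gamma+1}$. Fold the rest of $P$ and $Q$ as before onto the stem followed by $w_{\gamma+1}\dots w_h$. By tameness the pairs of arcs used in this way are disjoint, so $C$ folds onto a good tree.
\end{proof}

\section{Open questions}\label{open}

\begin{ques}\label{q1}
Can every exceptional cycle be avoided by a digraph of uncountable dichromatic number?
\end{ques}

\begin{ques}
Is $\beth_{\lfloor h/2\rfloor}(\kappa)^+$ the least size of a digraph $D$ with $\chi(D)>\kappa$ that does not contain $C(h,h)$, for $h\geq3$? In particular, does Theorem~\ref{small} fail already at size $(2^\kappa)^+$?
\end{ques}

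\begin{ques}\label{q3}
Which finite digraphs are obligatory?
\end{ques}

We have answered Question~\ref{q1} only for the cycles $C(h,h)$. A positive answer would complete the list of obligatory cycles for hosts of arbitrary size. Concerning Question~\ref{q3}, Lemma~\ref{unbal} shows that every finite obligatory digraph admits a homomorphism to a directed path, and Theorem~\ref{sizes}(b) shows that this condition is not sufficient.

\end{document}
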